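\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{lem}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{quest}{\bf Question}

\begin{document}

\title[Arithmetic progressions in product sets]
{A short proof that product sets contain no long arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Zhelezov proved that if $B$ consists of $n$ natural numbers, then every arithmetic progression in $B.B=\{bb' \mid b,b'\in B\}$ has $O(n\log^2 n/\log\log n)$ terms, and later improved this to the optimal $O(n\log n)$. We deduce the optimal bound from a spanning forest and one partial fraction identity, with no information about primes. The method also gives $O(n\log n)$ for sets of complex numbers, unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

The sum-product phenomenon, first studied by Erd\H{o}s and Szemer\'edi \cite{ES}, limits the extent to which additive and multiplicative structure can coexist. One instance is that a \emph{product set} $B.B=\{bb' \mid b,b'\in B\}$ contains no arithmetic progression much longer than $|B|$. The main theorem of Zhelezov's paper \cite{Z1} bounds the length by $O(n\log^2 n/\log\log n)$ when $B$ consists of $n$ natural numbers. The purpose of this note is to give a short proof of that theorem, in the stronger form obtained in \cite{Z2}.

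\begin{thm}\label{thm:main}
For every set $B$ of $n$ natural numbers, an arithmetic progression contained in $B.B$ has $O(n\log n)$ terms.
\end{thm}

For completeness we also verify the example from \cite{Z1} which shows that this is the right order.

\begin{thm}\label{thm:lower}
There are sets $B$ of $n$ natural numbers for which $B.B$ contains $\Omega(n\log n)$ consecutive integers.
\end{thm}

The earlier proofs look for many terms of the progression that can be told apart by their prime factors. In \cite{Z1} this involves a normalization of $B$, a bound for the terms derived from a short cycle in an auxiliary graph, the Bondy--Simonovits theorem and the Prime Number Theorem. In \cite{Z2} a lemma of Erd\H{o}s replaces the short cycle, and progressions with large and with small terms are treated separately. The simplest proof we know of is contained in \cite[Lemmas 1 and 2]{Z3}. It selects terms with large prime factors, uses Erd\H{o}s's lemma, the Prime Number Theorem and Stirling's formula to reduce to progressions with small terms, and then makes a second selection of primes for those. Somu \cite{So} treats polynomial sequences along similar lines.

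Our proof neither selects nor counts primes, and it has a single case. We take the last third of the progression and discard the fewer than $2n$ terms lying on a spanning forest of the auxiliary graph. The product of the remaining terms divides a factorial, and the trivial estimate $m!\le m^m$ finishes the proof.

The ingredients have the following sources. The graph and the relation along its cycles are from \cite{Z1}. The idea of discarding a few terms so that the product of the rest divides a factorial is Erd\H{o}s's (see \cite[Lemma 3.2]{Z2}), who discards one term for each prime. The partial fraction identity, applied to the tail of a progression, is the method of Nair \cite{N} and Farhi \cite{F} for bounding least common multiples from below. What we add is the observation that a spanning forest supplies a common multiple with few factors.

In Section \ref{sec:complex} the same two lemmas yield the bound $O(n\log n)$ for complex numbers, which was suggested as a possibility in \cite{Z1}.

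\section{Notation}

We adopt the following conventions.
\begin{enumerate}
\item Both $f=O(g)$ and $g=\Omega(f)$ stand for $f\le Cg$ with an absolute constant $C>0$. We always have $n=|B|\ge 2$.
\item An arithmetic progression has non-zero difference, and its length is its number of terms.
\item Natural numbers are positive. (Allowing $0$ adds at most one term to a progression.) An empty product equals $1$.
\end{enumerate}

\section{Main Result}

We state the two lemmas for complex numbers, since this costs nothing and will be useful later.

\begin{lem}\label{lem:forest}
Let $u_0,\dots,u_m$ be distinct non-zero numbers, and suppose that for some $D\neq0$ all the numbers $Du_i$ lie in $B.B$. Then there is a set $F\subset\{0,\dots,m\}$ with $|F|<2n$ such that, for $P=\prod_{j\in F}u_j$, every quotient $P/u_i$, $0\le i\le m$, is a product of $|F|-1$ of the numbers $u_j$, with repetitions allowed.
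\end{lem}

\begin{proof}
Form a bipartite graph on two copies of $B$ as follows. For each $i$ fix one representation $Du_i=bb'$, and join $b$ in the first copy to $b'$ in the second by an edge labelled $i$. Let $F$ be the set of labels of a spanning forest, that is, of a maximal set of edges containing no cycle. There are $2n$ vertices, so $|F|<2n$.

The claim is clear for $i\in F$. Any other edge $i$ lies on a cycle with consecutive edges $i,j_1,\dots,j_{2k-1}$, where the $j$'s are distinct elements of $F$. Then
$$
u_{j_1}u_{j_3}\cdots u_{j_{2k-1}}=u_i\,u_{j_2}u_{j_4}\cdots u_{j_{2k-2}},
$$
because either side, multiplied by $D^k$, is the product of the vertices of the cycle. In $P$, replace the $k$ factors on the left by the $k$ factors on the right, and cancel $u_i$.
\end{proof}

\begin{lem}\label{lem:identity}
If $d\ne0$ and the numbers $u_i=r+di$, $0\le i\le m$, are non-zero, then
$$
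\frac{m!\,d^m}{u_0u_1\cdots u_m}=\sum_{i=0}^m(-1)^i\binom mi\frac1{u_i}.
$$
\end{lem}

\begin{proof}
This is the partial fraction expansion of the left side as a function of $r$. Indeed, its residue at the simple pole $r=-di$ is
\[
\frac{m!\,d^m}{\prod_{j\ne i}(dj-di)}=(-1)^i\binom mi. \qedhere
\]
\end{proof}

When both lemmas apply, multiplying the identity by $P$ gives
\begin{equation}\label{eq:key}
\frac{m!\,d^m}{Q}=\sum_{i=0}^m(-1)^i\binom mi\frac P{u_i},
\qquad\text{where}\quad Q=\prod_{i\notin F}u_i .
\end{equation}
Note that $Q$ has more than $m-2n$ factors.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a progression of length $N\ge3$ in $B.B$, in increasing order, and divide it by the greatest common divisor $D$ of its terms. The result is a progression of natural numbers whose difference $d$ is coprime to every term. Put $m=\lfloor N/3\rfloor$ and let $u_0,\dots,u_m$ be its last $m+1$ terms. Each of them is at least $N-m\ge2m$.

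By Lemma \ref{lem:forest}, the right side of \eqref{eq:key} is an integer. Since $Q$ is coprime to $d$, it follows that $Q$ divides $m!$. Hence
$$
(2m)^{m-2n}\le Q\le m!\le m^m,
$$
that is, $2^m\le(2m)^{2n}$, or
\begin{equation}\label{eq:final}
m\le 2n\log_2(2m).
\end{equation}
As $\log_2(2m)=O(\sqrt m)$, this gives $m=O(n^2)$. Substituting into the right side of \eqref{eq:final}, we get $N\le 3m+2=O(n\log n)$.
\end{proof}

We turn to the example. The factorization argument used to verify it goes back to Erd\H{o}s \cite{E}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For large $k$ put $M=\lfloor k\log k\rfloor\le k^{3/2}$, and let $B$ consist of $1,\dots,k$ and the primes up to $M$. Chebyshev's estimate $\pi(M)=O(M/\log M)$ gives $|B|\le Ck$ for an absolute constant $C$.

Write a natural number $x\le M$ as $bc$, where $b$ is its largest divisor not exceeding $k$. If $c$ is $1$ or a prime, then $c\in B$. Otherwise $c=st$ with $1<s\le t$. The choice of $b$ forces $bs>k$, so $t=x/(bs)<\sqrt k$ and $c\le t^2<k$. Again $c\in B$. Thus $B.B$ contains $1,\dots,M$. Now take $k=\lfloor n/C\rfloor$ and enlarge $B$ arbitrarily to size $n$.
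\end{proof}

\section{The case of complex numbers}\label{sec:complex}

\begin{thm}\label{thm:complex}
For every set $B$ of $n$ complex numbers, an arithmetic progression contained in $B.B$ has $O(n\log n)$ terms.
\end{thm}

The best earlier bounds known to us are $O(n^{3/2})$ from \cite{Z1} and, under the Generalized Riemann Hypothesis, $n^{1+o(1)}$ from \cite{Z2}.

The proof of Theorem \ref{thm:main} rested on the fact that $m!/Q$ is a non-zero integer, and so cannot be small. It will now be an algebraic integer, and we have to bound all of its conjugates. The two sides of \eqref{eq:key} provide two different bounds.

\begin{lem}\label{lem:algebraic}
Let $m\ge2n$, and suppose that $D(r+i)$ is a non-zero element of $B.B$ for $0\le i\le m$. Then $r$ is algebraic, and there is a non-zero algebraic integer $y\in\mathbb Q(r)$ such that every embedding $\sigma\colon\mathbb Q(r)\to\mathbb C$ satisfies
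$$
|\sigma(y)|\le
\begin{cases}
4^{-m}(6m)^{2n}&\text{if }|\sigma(r)|\ge5m,\\
2^{m}(6m)^{2n}&\text{otherwise.}
\end{cases}
$$
\end{lem}

\begin{proof}
Apply Lemmas \ref{lem:forest} and \ref{lem:identity} to $u_i=r+i$, so that $d=1$, and put $y=m!/Q\ne0$. By Lemma \ref{lem:forest} and \eqref{eq:key}, we have $y=f(r)$ for a non-zero polynomial $f\in\mathbb Z[X]$. Also $Q=g(r)$, where $g=\prod_{i\notin F}(X+i)$ is monic of degree greater than $m-2n\ge0$. Thus $r$ is a root of the non-constant polynomial $fg-m!$, and is algebraic.

The equation $g(r)=m!\,y^{-1}$ shows that $r$ is integral over the ring $\mathbb Z[y^{-1}]$. Hence so is $y=f(r)$. This means that some power $y^s$ is an integer linear combination of powers $y^t$ with $t<s$, where $t$ may be negative. Multiplying by a large power of $y$ gives a monic equation for $y$ over $\mathbb Z$, so $y$ is an algebraic integer.

If $|\sigma(r)|\ge5m$, then $|\sigma(u_i)|\ge4m$ for all $i$, and
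$$
|\sigma(y)|=\frac{m!}{|\sigma(Q)|}\le\frac{m^m}{(4m)^{m-2n}}=4^{-m}(4m)^{2n}.
$$
Otherwise $|\sigma(u_i)|\le6m$ for all $i$. Lemma \ref{lem:forest} then gives $|\sigma(P/u_i)|\le(6m)^{2n}$, and the right side of \eqref{eq:key} yields $|\sigma(y)|\le2^m(6m)^{2n}$.
\end{proof}

It remains to apply the lemma to two distant pieces of the progression, so that every embedding gains on at least one of them.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Take a progression in $B.B$ of length $N$ and difference $D$, and put $m=\lfloor(N-3)/22\rfloor$. We may assume that $m\ge2n$, since otherwise $N=O(n)$. At most one term vanishes, so there are at least $(N-1)/2\ge11m+1$ consecutive non-zero terms. Write the first $11m+1$ of them as $D(r+i)$, $0\le i\le11m$.

Lemma \ref{lem:algebraic}, applied to $r$ and to $r+10m$, gives non-zero algebraic integers $y$ and $y'$ in the number field $\mathbb Q(r)$. The norm $\prod_\sigma\sigma(yy')$ is a non-zero rational integer, so $|\sigma(yy')|\ge1$ for some embedding $\sigma$. At least one of the numbers $\sigma(r)$ and $\sigma(r)+10m$ has absolute value at least $5m$. Therefore
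$$
1\le|\sigma(y)|\,|\sigma(y')|\le4^{-m}\,2^m\,(6m)^{4n}.
$$
This gives $m\le4n\log_2(6m)$, and $N=O(n\log n)$ follows just as it did from \eqref{eq:final}.
\end{proof}

\section{Discussion}

The product set entered the argument only through Lemma \ref{lem:forest}, whose proof does not require the two vertex classes to be the same set. Theorems \ref{thm:main} and \ref{thm:complex} therefore also hold for $B.B'=\{bb'\mid b\in B,\ b'\in B'\}$ whenever $|B|,|B'|\le n$.

By Theorems \ref{thm:lower} and \ref{thm:complex}, the answer has the same order of magnitude over $\mathbb N$, $\mathbb R$ and $\mathbb C$. In particular, number fields of large degree give no advantage here beyond a constant factor, although they are the source of the recent counterexample to the sum-product conjecture over the reals \cite{BSSZ}.

We have chosen simplicity over good constants. Inequality \eqref{eq:final} gives $N\le(6+o(1))\,n\log_2n$. For natural numbers, the longer argument of \cite{Z3} gives $n\ge\pi(N)+\Omega(N^{2/3}/\log^2N)$, and hence the asymptotically sharp bound $N\le(1+o(1))\,n\log n$, which we do not recover. This suggests the following.

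\begin{quest}
Does the bound $N\le(1+o(1))\,n\log n$ hold for sets of complex numbers?
\end{quest}

\end{document}
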